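\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb R)}
\newcommand{\SO}{\operatorname{SO}(2,\mathbb R)}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Zero exponents on invariant subbundles]{Zero exponents on invariant
subbundles of the Hodge bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Forni, Matheus and
Zorich which compares the central Oseledets subbundle of the
Kontsevich--Zorich cocycle with the kernel of the second fundamental form.
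The proof rests on one mean value inequality for the Hodge norm, obtained from
the Cauchy--Schwarz inequality. It requires no formula for sums of Lyapunov
exponents and no invariant measures on Grassmannian bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider the curves $y^4=(x-x_1)(x-x_2)(x-x_3)(x-x_4)$ of genus three, endowed
with the Abelian differential $dx/y^2$. The holomorphic forms $dx/y^3$ and
$x\,dx/y^3$ span an entire eigenspace of the deck transformation in
cohomology. Their classes therefore remain holomorphic when the surface is
deformed by $\SL$. The Hodge norm of these classes never changes, and they
account for four zero Lyapunov exponents of the Kontsevich--Zorich cocycle
(see~\cite{ForniSurvey}).

G.~Forni, C.~Matheus and A.~Zorich proved that this is the only way in which
an $\SL$-invariant subbundle of the Hodge bundle can have all of its exponents
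equal to zero: such a subbundle lies in the kernel of the second fundamental
form. This is the essential part of their main theorem on the central
Oseledets subbundle \cite[Theorem~3]{FMZ}.

The argument of~\cite{FMZ} has three stages. The first is Forni's
formula~\cite{Forni} for the hyperbolic Laplacian of the logarithm of the
Hodge norm of an isotropic polyvector. The second is an integral formula for
average exponents, in terms of weak limits of measures on Grassmannian bundles
\cite[Theorem~1]{FMZ}. The third builds an invariant subbundle from the
supports of all these limits and shows that it exhausts the given one. The
later accounts by A.~Eskin and M.~Mirzakhani \cite[Appendix~A]{EM} and by
A.~Avila, A.~Eskin and M.~M\"oller~\cite{AEM} refer to~\cite{FMZ} for this
result. The semisimplicity theorems of S.~Filip~\cite{Filip} and, recently, of
P.~Baron~\cite{Baron} rely in turn on those accounts.

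In this paper we prove the whole of \cite[Theorem~3]{FMZ}
(Theorem~\ref{th:main} in \S\ref{ss:central}) without any of the three stages.
The logarithm of the Hodge norm of a class is bounded below, on a
Teichm\"uller disk, by the logarithm of the modulus of a holomorphic function
plus a square. So its mean over the circle of radius one exceeds its value at
the center by a definite amount, except for classes which remain holomorphic
on the whole disk (Lemmas~\ref{lm:norm} and~\ref{lm:F}). After $n$ suitably
chosen steps of length one we have gained $n$ times a fixed constant, and this
is incompatible with zero exponents. The argument uses only the invariance of
the subbundle under rotations, and it does not use ergodicity
(Theorem~\ref{th:key} in \S\ref{ss:growth}). From the theory of Riemann
surfaces we take only the Hodge decomposition, its continuity in moduli, and
Weyl's lemma.

Several of the ideas have earlier sources. Lemma~\ref{lm:graph} is a form of
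Rauch's variational formula~\cite{Rauch}, proved here by the Neumann series
of Ahlfors and Bers~\cite{AB}. The first variation of the Hodge norm and the
subharmonicity of its logarithm are due to Forni~\cite{Forni}. The bundle $F$
of \S\ref{ss:F} is the Forni subbundle of~\cite{EM,AEM} (see
also~\cite{ABN}), and the idea of splitting off such a bundle is already in
\cite[\S4.3]{FMZ}. Lower bounds for exponents by subharmonicity go back to
M.~Herman~\cite{Herman}, and the iteration of an averaged expansion estimate
is familiar from random matrix products~\cite{Furstenberg}. Filip~\cite{Filip}
used random walks to control subharmonic functions on Teichm\"uller disks. Our
contribution is the direct argument of \S\ref{ss:growth}, together with the
inequality~\eqref{eq:mean} on which it runs.

The paper is organized as follows. In \S\ref{s:Hodge} we describe the Hodge
bundle over one Teichm\"uller disk and prove the mean value inequality. In
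\S\ref{s:degenerate} we deduce the theorem. Appendix~\ref{s:sums}, which is
not used elsewhere, shows that Lemma~\ref{lm:graph} also gives a quick proof
of the integral formula \cite[Theorem~1]{FMZ}.

\section{The Hodge bundle}\label{s:Hodge}

\subsection{The Kontsevich--Zorich cocycle}

Let $\cH_g^{(1)}$ be the moduli space of Abelian differentials $(S,\omega)$ of
genus $g$ and unit area. An element $\gamma\in\SL$ acts on $\C=\R^2$, hence on
the values of $\omega$. The form $\gamma\omega$ is holomorphic for a new
complex structure on the same topological surface. We can thus regard
$H^1(S,\R)$ as one fixed vector space along the orbit. With this convention
the Kontsevich--Zorich cocycle is the identity map, and it is the Hodge
decomposition
$$
H^1(S,\C)=H^{1,0}_{\gamma\omega}\oplus H^{0,1}_{\gamma\omega}
$$
which moves. Rotations do not change the complex structure.

The Teichm\"uller flow is the action of
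$a_t=\operatorname{diag}(e^t,e^{-t})$. Every $\gamma$ can be written as
$ra_tr'$ with $r,r'\in\SO$ and $t=\log\|\gamma\|\ge0$. It can also be written
as $r\gamma_z$ with $r\in\SO$ and $|z|<1$, where
$$
\gamma_z\omega=\frac{\omega+z\bar\omega}{\sqrt{1-|z|^2}}\,.
$$
Note that $a_t=\gamma_{\tanh t}$, and that $\log\|\gamma_z\|=1$ on the circle
$|z|=\tanh1$. We denote by $\sigma$ the uniform probability measure on this
circle.

By a \emph{subbundle} $W$ we mean a measurable family of subspaces
$W_\omega\subset H^1(S,\R)$, defined almost everywhere for a given measure
$\mu$. (As usual, such a family is defined on marked surfaces and is
equivariant under the mapping class group.) It is \emph{invariant} under a
subgroup of $\SL$ if, for each $\gamma$ in the subgroup,
$W_{\gamma\omega}=W_\omega$ for $\mu$-almost all $\omega$.

\subsection{The Hodge product}

The Hermitian form
$$
(\xi,\eta)=\frac i2\int_S\xi\wedge\bar\eta
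$$
on $H^1(S,\C)$ does not depend on the complex structure. The spaces
$H^{1,0}_\omega$ and $H^{0,1}_\omega$ are orthogonal for it; it is positive on
the first and negative on the second. For forms of either pure type we put
$\|\xi\|^2=|(\xi,\xi)|$.

Each $c\in H^1(S,\R)$ is the real part of a unique
$h_\omega(c)\in H^{1,0}_\omega$. The real and the imaginary part of
$(h_\omega(c),h_\omega(c'))$ are, respectively, the \emph{Hodge inner product}
and the symplectic product $\int_Sc\wedge c'$. The \emph{Hodge norm} is
$\|c\|_\omega=\|h_\omega(c)\|$.

\subsection{Second fundamental form}

For $\alpha,\beta\in H^{1,0}_\omega$ and $c,c'\in H^1(S,\R)$ set
$$
B_\omega(\alpha,\beta)=\frac i2\int_S\frac{\alpha}{\omega}\,
\frac{\beta}{\omega}\;\omega\wedge\bar\omega\,,\qquad
B^\R_\omega(c,c')=B_\omega\big(h_\omega(c),h_\omega(c')\big).
$$
By the Cauchy--Schwarz inequality,
$|B_\omega(\alpha,\beta)|\le\|\alpha\|\,\|\beta\|$. For a subspace $V$ of
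$H^1(S,\R)$ we write
$$
\Ann(B^\R_\omega|V)=\{c\in V:\ B^\R_\omega(c,c')=0\text{ for all }c'\in V\},
$$
and we omit $V$ when it is the whole space.

\begin{lemma}\label{lm:graph}
For every $\omega$ there are complex-linear maps
$Z_\omega(z):H^{1,0}_\omega\to H^{0,1}_\omega$, holomorphic in $z$ for
$|z|<1$, such that
$$
H^{1,0}_{\gamma_z\omega}=\{\alpha+Z_\omega(z)\alpha:\ \alpha\in H^{1,0}_\omega\}.
$$
Moreover, $Z_\omega(0)=0$ and
$(Z_\omega'(0)\alpha,\bar\beta)=-B_\omega(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a square-integrable form of type $(1,0)$ on $S$. The form
$(\eta/\omega)\bar\omega$ has type $(0,1)$ and the same norm. Consider its
orthogonal Hodge decomposition
$$
(\eta/\omega)\,\bar\omega=A\eta+\bar\partial v,\qquad A\eta\in H^{0,1}_\omega,
$$
where $v$ is a function in the Sobolev space $W^{1,2}(S)$, and put
$P\eta=\partial v$. Stokes' theorem gives $\|\partial v\|=\|\bar\partial v\|$,
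so the linear operators $A$ and $P$ have norm at most one.

Given $\alpha\in H^{1,0}_\omega$ and $|z|<1$, take $\eta=(1-zP)^{-1}\alpha$.
Then $\eta=\alpha+z\,\partial v$, and therefore
$$
(\eta/\omega)(\omega+z\bar\omega)=\alpha+zA\eta+z\,dv .
$$
The right side is closed. The left side is square-integrable and has type
$(1,0)$ for the complex structure of $\gamma_z\omega$. So this form is
holomorphic for that structure: away from the zeros of $\omega$ by Weyl's
lemma, and at the zeros by square-integrability. Thus the graph of
$Z_\omega(z):=zA(1-zP)^{-1}$ is contained in $H^{1,0}_{\gamma_z\omega}$. Both
spaces have dimension $g$, so they coincide. Finally,
$Z'_\omega(0)\alpha=A\alpha$, and
$$
(A\alpha,\bar\beta)=\frac i2\int_S\frac\alpha\omega\,\bar\omega\wedge\beta
=-B_\omega(\alpha,\beta),
$$
because $\int_S\bar\partial v\wedge\beta=\int_S d(v\beta)=0$.
\end{proof}

\subsection{Variation of the Hodge norm}

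Define a non-negative quadratic form on $H^1(S,\R)$ by
$$
Q_\omega(c)=\frac12\int\|Z_\omega(z)h_\omega(c)\|^2\,d\sigma(z).
$$

\begin{lemma}\label{lm:norm}
For every $\omega$ and every non-zero $c\in H^1(S,\R)$,
\begin{align}
\int\log\|c\|_{\gamma_z\omega}\,d\sigma(z)
&\ \ge\ \log\|c\|_\omega+\frac{Q_\omega(c)}{\|c\|_\omega^2}\,,\label{eq:mean}\\
\frac{d}{dt}\Big|_{t=0}\log\|c\|_{a_t\omega}
&\ =\ -\frac{\Re B^\R_\omega(c,c)}{\|c\|^2_\omega}\,.\label{eq:first}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\|c\|_\omega=1$. Put $\alpha=h_\omega(c)$ and
$\xi_z=\alpha+Z_\omega(z)\alpha$. Since $2c=\alpha+\bar\alpha$, the function
$$
f(z):=(\xi_z,2c)=1+(Z_\omega(z)\alpha,\bar\alpha)
$$
is holomorphic, with $f(0)=1$ and $f'(0)=-B^\R_\omega(c,c)$. On the other
hand, $\xi_z$ belongs to $H^{1,0}_{\gamma_z\omega}$, so that
$f(z)=(\xi_z,h_{\gamma_z\omega}(c))$. The Cauchy--Schwarz inequality in that
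space gives
$$
|f(z)|^2\le(\xi_z,\xi_z)\,\|c\|^2_{\gamma_z\omega}
=\big(1-\|Z_\omega(z)\alpha\|^2\big)\,\|c\|^2_{\gamma_z\omega}\,.
$$
As $\log(1-x)\le-x$, we obtain
\begin{equation}\label{eq:support}
\log\|c\|_{\gamma_z\omega}\ \ge\ \log|f(z)|+\tfrac12\|Z_\omega(z)\alpha\|^2 .
\end{equation}
Integration against $\sigma$ proves~\eqref{eq:mean}, because
$\int\log|f|\,d\sigma\ge\log|f(0)|=0$.

By Lemma~\ref{lm:graph}, both sides of~\eqref{eq:support} are smooth near
$z=0$. They are equal at $z=0$, hence so are their differentials. Taking
$z=\tanh t$ we get~\eqref{eq:first}.
\end{proof}

The right side of~\eqref{eq:first} lies in $[-1,1]$. Writing $\gamma=ra_tr'$
we conclude that
\begin{equation}\label{eq:Lip}
\big|\log\|c\|_{\gamma\omega}-\log\|c\|_\omega\big|\le\log\|\gamma\|
\qquad\text{for all }\gamma\in\SL .
\end{equation}

\section{Degenerate Kontsevich--Zorich spectrum}\label{s:degenerate}

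\subsection{The Forni subbundle}\label{ss:F}

Consider the classes which remain holomorphic along the whole orbit, and their
real parts:
$$
K_\omega=\bigcap_{\gamma\in\SL}H^{1,0}_{\gamma\omega}\,,\qquad
F_\omega=\Re K_\omega .
$$
Let $F_\omega^\perp$ be the Hodge-orthogonal complement of $F_\omega$.

\begin{lemma}\label{lm:F}
The splitting $F_\omega\oplus F^\perp_\omega$ is measurable and constant along
every $\SL$-orbit, and $F_\omega\subset\Ann(B^\R_\omega)$. There is a
measurable function $m>0$ on $\cH_g^{(1)}$ such that
$Q_\omega(c)\ge m(\omega)\|c\|^2_\omega$ for all $c\in F_\omega^\perp$.
\end{lemma}

\begin{proof}
By definition, $K_\omega$ and $F_\omega$ are constant along orbits. Since
$h_\omega(F_\omega)=K_\omega$ is a complex subspace, $F_\omega^\perp$ is also
the symplectic orthogonal of $F_\omega$. So it is constant along orbits too.

By Lemma~\ref{lm:graph}, a class $c$ lies in $F_\omega$ if and only if the
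holomorphic function $z\mapsto Z_\omega(z)h_\omega(c)$ vanishes identically.
Differentiating at $z=0$ we get $F_\omega\subset\Ann(B^\R_\omega)$. A
holomorphic function which vanishes on a circle vanishes identically, so
$F_\omega$ is exactly the kernel of $Q_\omega$. Let $m(\omega)$ be the least
positive eigenvalue of $Q_\omega$ relative to the Hodge inner product. (There
is one, since $B_\omega(\omega,\omega)=1$.) The map $Z_\omega(z)$ is
determined by the Hodge decompositions at $\omega$ and at $\gamma_z\omega$.
Hence $Q_\omega$ is continuous in $\omega$, and $F$ and $m$ are measurable.
\end{proof}

\subsection{Growth outside the Forni subbundle}\label{ss:growth}

\begin{theorem}\label{th:key}
Let $\mu$ be an $\SL$-invariant probability measure on $\cH_g^{(1)}$ and let
$W$ be an $\SO$-invariant subbundle. Suppose that, for $\mu$-almost all
$\omega$,
\begin{equation}\label{eq:hyp}
\limsup_{t\to+\infty}\frac1t\log\|c\|_{a_t\omega}\le0
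\qquad\text{for all non-zero }c\in W_\omega .
\end{equation}
Then $W_\omega\subset F_\omega\subset\Ann(B_\omega^\R)$ for $\mu$-almost all
$\omega$.
\end{theorem}

\begin{proof}
Let $U_\omega$ be the orthogonal projection of $W_\omega$ to $F^\perp_\omega$.
By Lemma~\ref{lm:F}, the projection is the same linear map at all points of an
orbit, and it does not increase the Hodge norm at any of them. Hence $U$ is
$\SO$-invariant and satisfies~\eqref{eq:hyp}. Suppose, for a contradiction,
that the set $Y=\{\omega:U_\omega\ne0\}$ has positive measure. Define
$$
N(\gamma,\omega)=\max_{c\in U_\omega\setminus\{0\}}
\frac{\|c\|_{\gamma\omega}}{\|c\|_\omega}\,,\qquad
\varphi(\gamma)=\int_Y\log N(\gamma,\omega)\,d\mu(\omega).
$$
By~\eqref{eq:Lip}, $|\log N(\gamma,\omega)|\le\log\|\gamma\|$. Rotations
preserve $U$, $Y$, $\mu$ and the Hodge norm, so
$\varphi(r\gamma r')=\varphi(\gamma)$ for $r,r'\in\SO$. Thus
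\begin{equation}\label{eq:radial}
\varphi(\gamma)=\varphi(a_t)\le t,\qquad\text{where }t=\log\|\gamma\|.
\end{equation}
Applying~\eqref{eq:hyp} to a basis of $U_\omega$, and then Fatou's lemma, we
get
\begin{equation}\label{eq:sublinear}
\limsup_{t\to+\infty}\varphi(a_t)/t\le0 .
\end{equation}

Now fix $\gamma$ and $\omega\in Y$, and let $c\in U_\omega$ realize the
maximum $N(\gamma,\omega)$, with $\|c\|_\omega=1$. Since
$c\in F^\perp_\omega=F^\perp_{\gamma\omega}$, inequality~\eqref{eq:mean} at
the point $\gamma\omega$ and Lemma~\ref{lm:F} give
$$
\int\log N(\gamma_z\gamma,\omega)\,d\sigma(z)
\ge\int\log\|c\|_{\gamma_z\gamma\omega}\,d\sigma(z)
\ge\log N(\gamma,\omega)+m(\gamma\omega).
$$
Choose $\epsilon>0$ such that $\mu\{m<\epsilon\}\le\mu(Y)/2$, and put
$\delta=\epsilon\mu(Y)/2$. Since $\gamma$ preserves $\mu$, we have
$\int_Ym(\gamma\omega)\,d\mu\ge\delta$. Integration over $Y$ therefore yields
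$$
\int\varphi(\gamma_z\gamma)\,d\sigma(z)\ \ge\ \varphi(\gamma)+\delta
\qquad\text{for every }\gamma\in\SL .
$$

So for every $\gamma$ there is a point $z$ of the circle with
$\varphi(\gamma_z\gamma)\ge\varphi(\gamma)+\delta$. Start from the identity
and take $n$ such steps. We reach an element $\gamma$ with
$\varphi(\gamma)\ge n\delta$ and $t_n:=\log\|\gamma\|\le n$.
By~\eqref{eq:radial},
$$
n\delta\le\varphi(a_{t_n})\le t_n\le n .
$$
Hence $t_n\to+\infty$ and $\varphi(a_{t_n})/t_n\ge\delta$, which
contradicts~\eqref{eq:sublinear}.
\end{proof}

\subsection{The central Oseledets subbundle}\label{ss:central}

Let $\mu$ be a flow-invariant ergodic probability measure. The Oseledets
theorem applies by~\eqref{eq:Lip}. At almost every $\omega$, the fiber of the
\emph{central Oseledets subbundle} $E^\mu_{(0)}$ consists of zero and of the
classes $c$ for which $\frac1t\log\|c\|_{a_t\omega}\to0$ as $t\to\pm\infty$.
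We can now prove \cite[Theorem~3]{FMZ}.

\begin{theorem}[Forni--Matheus--Zorich]\label{th:main}
Let $\mu$ be a flow-invariant ergodic probability measure on $\cH_g^{(1)}$.
The following statements hold $\mu$-almost everywhere.
\begin{enumerate}
\item Let $V$ be a flow-invariant subbundle such that $\Ann(B^\R|V)$ is
flow-invariant. Then $\Ann(B^\R|V)$ has constant dimension, and
$$\Ann(B^\R|V)\subset E^\mu_{(0)}\cap V .$$
\item If $\mu$ is $\SL$-invariant, then every $\SL$-invariant subbundle $W$ of
$E^\mu_{(0)}$ is contained in $\Ann(B^\R)$. In particular,
$E^\mu_{(0)}\cap V\subset\Ann(B^\R)$ whenever $E^\mu_{(0)}\cap V$ is
$\SL$-invariant.
\item If $\mu$, $V$ and $E^\mu_{(0)}\cap V$ are $\SL$-invariant and
$\Ann(B^\R|V)$ is flow-invariant, then
$$E^\mu_{(0)}\cap V=\Ann(B^\R|V)=\Ann(B^\R)\cap V .$$
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the dimension is a flow-invariant measurable function, so it is
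constant by ergodicity. By Fubini's theorem, for almost every $\omega$ each
non-zero $c\in\Ann(B^\R_\omega|V_\omega)$ satisfies
$B^\R_{a_t\omega}(c,c)=0$ for almost all $t$. By~\eqref{eq:first} the smooth
function $t\mapsto\|c\|_{a_t\omega}$ is constant on $\R$, so $c$ belongs to
$E^\mu_{(0)}$.

Statement (2) is a special case of Theorem~\ref{th:key}. Statement (3) follows
from (1) and (2), since
$$
\Ann(B^\R|V)\subset E^\mu_{(0)}\cap V\subset\Ann(B^\R)\cap V
\subset\Ann(B^\R|V).\qedhere
$$
\end{proof}

In~\cite{FMZ}, statement (3) carries the further assumption that $V$ is Hodge
star-invariant; the proof does not need it.

\appendix

\section{Partial sums of exponents}\label{s:sums}

For completeness we derive from Lemma~\ref{lm:graph} the integral formula
which was bypassed above. The Laplacian formula~\eqref{eq:Laplace} is due to
Forni~\cite{Forni}, and averaging over circles is the method of
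M.~Kontsevich~\cite{Kontsevich} and Forni. We shorten it by averaging over the
measure first, which leaves an ordinary differential equation.

Let $I\subset H^1(S,\R)$ be an isotropic subspace with a basis
$c_1,\dots,c_k$ which is Hodge-orthonormal at $\omega$. Put
$\alpha_i=h_\omega(c_i)$ and
\begin{gather*}
\Phi_k(\omega,I)=2\sum_i\|Z'_\omega(0)\alpha_i\|^2
-\sum_{i,j}|B_\omega(\alpha_i,\alpha_j)|^2,\\
\ell_{\omega,I}(\gamma)=\log\|c_1\wedge\dots\wedge c_k\|_{\gamma\omega}\,.
\end{gather*}
The function $\Phi_k$ is bounded and continuous on the Grassmannian bundle of
isotropic $k$-planes, on which $\gamma$ acts by
$(\omega,I)\mapsto(\gamma\omega,I)$.

\begin{theorem}[{\cite[Theorem~1]{FMZ}}]\label{th:sums}
Let $\mu$ be an $\SL$-invariant ergodic probability measure. Let $\nu$ be an
$\SO$-invariant probability measure on the Grassmannian bundle whose
projection to $\cH_g^{(1)}$ is absolutely continuous with respect to $\mu$.
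For every weak limit $\hat\nu$ of the measures
$\nu_T=\frac1T\int_0^T(a_t)_*\nu\,dt$ as $T\to+\infty$,
$$
\int\lim_{T\to+\infty}\frac{\ell_{\omega,I}(a_T)}T\,d\nu=\int\Phi_k\,d\hat\nu .
$$
\end{theorem}

\begin{proof}
Define a real-linear operator $R=R(z)$ on $H^{1,0}_\omega$ by
$R\alpha=\overline{Z_\omega(z)\alpha}$. The graph of $Z_\omega(z)$ is positive
for the Hermitian form, so $\|R\|<1$. It is isotropic for the cup product, so
$(\alpha,R\beta)=(\beta,R\alpha)$. By Lemma~\ref{lm:graph}, this last function
is holomorphic in $z$ and equals $zB_\omega(\alpha,\beta)+O(z^2)$.

If $\alpha=h_\omega(c)$ and $\beta=(1+R)^{-1}\alpha$, then
$h_{\gamma_z\omega}(c)=\beta+Z_\omega(z)\beta$. Hence
$$
\|c\|^2_{\gamma_z\omega}=\|\beta\|^2-\|R\beta\|^2
=\Re\big(\alpha,(1-R)(1+R)^{-1}\alpha\big).
$$
Since $(1-R)(1+R)^{-1}=1-2R+2R^2+O(|z|^3)$, expansion of the logarithm of the
Gram determinant gives
$$
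\ell_{\omega,I}(\gamma_z)=-\sum_i\Re(\alpha_i,R\alpha_i)
+\sum_i\|R\alpha_i\|^2-\sum_{i,j}\big(\Re(\alpha_i,R\alpha_j)\big)^2+O(|z|^3).
$$
The first sum is harmonic, so the Laplacian at $z=0$ is $2\Phi_k(\omega,I)$.
Also, the derivatives of order at most two at $z=0$ are bounded independently
of $(\omega,I)$, because the Taylor coefficients $AP^n$ of $Z_\omega$ have
norm at most one. Moving the center of the Teichm\"uller disk is an isometry
of the metric $|dz|/(1-|z|^2)$ and changes $\ell$ by a constant. Thus the
bounds hold at every point in this metric, and its Laplacian satisfies
\begin{equation}\label{eq:Laplace}
\triangle\,\ell_{\omega,I}(\gamma_z)=2\Phi_k(\gamma_z\omega,I).
\end{equation}

Since $\nu$ is $\SO$-invariant, $\int\ell_{\omega,I}(\gamma_z)\,d\nu$ is a
radial function of $z$. In terms of $\psi(t)=\int\ell_{\omega,I}(a_t)\,d\nu$,
the integral of~\eqref{eq:Laplace} against $\nu$ reads
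$$
\psi''(t)+2\coth(2t)\,\psi'(t)=2\int\Phi_k(a_t\omega,I)\,d\nu\qquad(t>0).
$$
We have $|\psi'|\le k$ by~\eqref{eq:Lip}. Integrating over $[1,T]$ and
dividing by $2T$ we obtain
$$
\psi(T)/T=\int\Phi_k\,d\nu_T+O(1/T).
$$
The left side tends to the average exponent, by the Oseledets theorem and
dominated convergence. The projections of the $\nu_T$ have uniformly
integrable densities with respect to $\mu$, and the fibers of the Grassmannian
bundle are compact, so the family $\nu_T$ is tight. Hence the right side tends
to $\int\Phi_k\,d\hat\nu$ along any sequence for which $\nu_T\to\hat\nu$.
\end{proof}

\end{document}
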